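\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\begin{abstract}
Rogalski and Zhang proved that a strongly noetherian connected graded
algebra generated in degree one maps canonically to a twisted homogeneous
coordinate ring $B(X,\mc{L},\sigma)$ on its point scheme, that $\mc{L}$ is
$\sigma$-ample, and that the map is onto in large degree. We give a short
proof. Once the point scheme is available, it needs only Serre's theorems
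on ample sheaves and the fact that a noetherian module has a uniform
submodule.
\end{abstract}

\title{Common denominators and canonical maps to twisted rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S38, 16W50, 16P40, 14A22}

\keywords{Twisted homogeneous coordinate ring, point scheme,
$\sigma$-ample sheaf, strongly noetherian, Ore condition}

\maketitle

\section{Introduction}
\label{sect1}

Let $X$ be a projective scheme over a field $k$, with an automorphism
$\sigma$ and an invertible sheaf $\mc{L}$. Write a superscript $\sigma$ for
the pullback of a sheaf or section by $\sigma$, and put
$\mc{L}_0=\mc{O}_X$ and
$\mc{L}_n=\mc{L}\otimes\mc{L}^{\sigma}\otimes\dots\otimes
\mc{L}^{\sigma^{n-1}}$. The \emph{twisted ring} of Artin and Van den Bergh
\cite{AV} is
\[
B(X,\mc{L},\sigma)=\bigoplus_{n\geq 0}\HB^0(X,\mc{L}_n),
\]
with product $ab=a\otimes b^{\sigma^m}$ for $a$ of degree $m$. One calls
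$\mc{L}$ \emph{$\sigma$-ample} if, for each coherent sheaf $\mc{F}$, we have
$\HB^q(X,\mc{F}\otimes\mc{L}_n)=0$ for all $q>0$ and $n\gg0$.

Artin, Tate and Van den Bergh \cite{ATV} studied regular algebras of
dimension three by mapping them onto twisted rings built from their point
modules. Rogalski and Zhang \cite{RZ} showed that such a map exists much
more generally. Let $A$ be a connected graded $k$-algebra generated in
degree $1$. For a commutative $k$-algebra $R$, an \emph{$R$-point module} is
a graded right $A\otimes R$-module $M=\bigoplus_{n\geq0}M_n$, generated by
$M_0=R$, in which every $M_n$ is an invertible $R$-module. The algebra $A$ is
\emph{strongly noetherian} if $A\otimes R$ is left and right noetherian
whenever $R$ is noetherian. In that case a theorem of Artin and Zhang
\cite{AZ} provides a projective scheme, the \emph{point scheme}, whose
$R$-points are the isomorphism classes of $R$-point modules. The purpose of
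this paper is to give a short proof of the following result.

\begin{theorem}\cite[Theorem 1.1]{RZ}
\label{thm-main}
Let $k$ be algebraically closed, let $A$ be a strongly noetherian connected
graded $k$-algebra generated in degree $1$, and let $X$ be its point scheme.
\begin{enumerate}
\item There are a canonical automorphism $\sigma$ of $X$, invertible sheaf
$\mc{L}$ on $X$, and graded homomorphism
$\varphi:A\to B(X,\mc{L},\sigma)$. The kernel of $\varphi$ consists of the
elements that annihilate every $R$-point module, for every commutative
$k$-algebra $R$.
\item $\mc{L}$ is $\sigma$-ample, and $\varphi$ is onto in all sufficiently
large degrees.
\end{enumerate}
\end{theorem}

Part (1) is formal, given the theorem of Artin and Zhang. (The description
of the kernel is stated in \cite{RZ} for large degrees, but it holds in all
degrees.) The difficulty lies in part (2). In \cite{RZ}, a comparison of the
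growth of subalgebras of a skew Laurent ring is combined with Fujita's
vanishing theorem \cite{Fj} and estimates of Keeler \cite{Ke}. This shows
that $\varphi(A)$ has exponential growth unless $\sigma$ acts
quasi-unipotently on divisors modulo numerical equivalence. A theorem of
Stephenson and Zhang \cite{SZ} excludes exponential growth, and Keeler's
criterion \cite[Theorem 1.3]{Ke} then gives $\sigma$-ampleness. Finally,
surjectivity is deduced from a theorem of Artin and Stafford
\cite[Theorem 4.1]{AS}. The construction of $\varphi$ has since been extended
to other settings \cite{Ch,NS}, but we know of no other proof of part (2).

We use none of the results in that chain. We prove both assertions of part
(2) together, in the following form, where $k$ may be any field. Say that a
space $W$ of sections of an invertible sheaf \emph{embeds} $X$ if it
generates the sheaf and defines a closed embedding of $X$ in projective
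space.

\begin{theorem}
\label{thm-sub}
Let $A$ be a left and right noetherian graded subalgebra of
$B=B(X,\mc{L},\sigma)$, generated by $A_1$. Assume that $A_1$ generates
$\mc{L}$ and that $A_e$ embeds $X$ for some $e\geq1$. Then $\mc{L}$ is
$\sigma$-ample and $A_n=B_n$ for $n\gg0$.
\end{theorem}

The noetherian hypothesis enters only through the next statement, which says
that any base point free linear system can be multiplied into $A$.

\begin{proposition}
\label{prop-denom}
Assume the hypotheses of Theorem~\ref{thm-sub}. Let $Y\subseteq X$ be a
nonempty closed subscheme, and let $\mc{H}$ be a globally generated
invertible sheaf on $X$. Then there are $m\geq0$ and a nonzero homomorphism
$t:\mc{H}|_Y\to\mc{L}_m|_Y$ such that $t(h|_Y)\in A_m|_Y$ for all
$h\in\HB^0(X,\mc{H})$.
\end{proposition}

The proposition is applied twice. First, it gives a nonzero element of $A$
that annihilates the bimodule $\bigoplus_n\HB^q(X,\mc{L}_n)$ for $q>0$, or
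$B/A$ for $q=0$, in large degree. This reduces the vanishing of that bimodule
to the same question on a smaller $\sigma$-invariant subscheme. Second, it
shows that every coherent sheaf is built from quotients of the sheaves
$\mc{L}_m^{-1}$, which extends the vanishing from $\mc{O}_X$ to all coherent
sheaves. The two arguments alternate in a descending induction on $q$.

Several ingredients are borrowed. The proof of
Proposition~\ref{prop-denom} adapts Goldie's argument that a noetherian
domain satisfies the Ore condition \cite{Go}. The passage from two-sided
ideals to $\sigma$-invariant subschemes comes from \cite[\S4]{AS}, and the
case $q=0$ of Proposition~\ref{prop-bimod} is a conductor argument for a case
of \cite[Theorem 4.1]{AS}. Descending induction on $q$ is Serre's device, and
sums of cohomology groups are studied as modules in \cite{RS}. The
construction in Section~\ref{sect4} is that of \cite{ATV,RZ}. Our
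contribution is to obtain $\sigma$-ampleness directly from common
denominators, by the same argument that gives surjectivity.

\section{Common denominators}
\label{sect2}

In this section and the next we assume the hypotheses of
Theorem~\ref{thm-sub}. Note that $A_n=(A_1)^n$ generates $\mc{L}_n$ for every
$n$. We use the following standard facts \cite[II.5.17, III.5.2, III.2.7]{Ha}.
If $\mc{F}$ is coherent and $\mc{O}(1)$ is very ample, then for $d\gg0$ the
sheaf $\mc{F}(d)$ is globally generated and has no higher cohomology
(Serre's theorems). Also $\HB^q(X,\mc{F})=0$ for $q>\dim X$.

\begin{proof}[Proof of Proposition~\ref{prop-denom}]
The space $P=\bigoplus_n A_n|_Y$ is a quotient of the right module $A$, so it
is noetherian. It is nonzero because $Y$ is nonempty.

\emph{Step 1: a uniform submodule.}
A homogeneous element $b\in P$ is a section of a coherent sheaf, so it has an
annihilator $\ann(b)\subseteq\mc{O}_X$. Choose $b\neq0$ with $\ann(b)$
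maximal. Since $\ann(b)\subseteq\ann(ba)$ for homogeneous $a\in A$, all
nonzero homogeneous elements of $bA$ have the same annihilator. It is the
ideal of a nonempty closed subscheme $Z\subseteq Y$.

The module $bA$ has a nonzero graded submodule which is \emph{uniform},
meaning that any two of its nonzero graded submodules intersect
nontrivially. Otherwise repeated splitting would produce an infinite direct
sum inside $P$. Replacing $b$ by a nonzero homogeneous element of this
submodule, we may assume that $bA$ is uniform.

Let $j=\deg b$, and put
\[
\mc{N}_n=\mc{L}_n^{\sigma^j}|_Z,\qquad
W_n=A_n^{\sigma^j}|_Z\subseteq\HB^0(Z,\mc{N}_n).
\]
Tensoring the injection $b:\mc{O}_Z\to\mc{L}_j|_Y$ with
$\mc{L}_n^{\sigma^j}$ gives an injection $\mc{N}_n\to\mc{L}_{j+n}|_Y$, which
identifies $W_n$ with $bA_n$. So $W=\bigoplus_nW_n$ is a right $A$-module
with these properties:
\begin{itemize}
\item[(a)] finitely many nonzero homogeneous elements of $W$ always have a
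common nonzero homogeneous right multiple;
\item[(b)] each nonzero $v\in W_n$ defines an injection
$\mc{O}_Z\to\mc{N}_n$, and therefore generates $\mc{N}_n$ at every associated
point of $Z$;
\item[(c)] $W_e$ embeds $Z$.
\end{itemize}

\emph{Step 2: $Z$ is integral, and its rational functions are ratios from
$W$.}
Let $K$ be the product of the local rings of $Z$ at its associated points. By
(b), elements $u,v\in W_n$ with $v\neq0$ have a ratio $u/v\in K$, which is a
unit if $u\neq0$. Let $K_0$ be the set of all these ratios, for all $n$. We
have $u/v=ua/va$ whenever $a\in A$ is homogeneous and $va\neq0$. Hence, by
(a), any finite subset of $K_0$ can be written over a common denominator $w$.
The formulas
\[
u/w-u'/w=(u-u')/w,\qquad (u/w)(u'/w)^{-1}=u/u'\quad(u'\neq0)
\]
now show that $K_0$ is a field containing $k$.

Choose $0\neq v\in W_e$. By (c), the open set $Z'\subseteq Z$ where $v$
generates $\mc{N}_e$ is affine, and $\mc{O}(Z')$ is generated as a
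$k$-algebra by the ratios $u/v$ with $u\in W_e$. By (b), $Z'$ contains every
associated point of $Z$. So $\mc{O}(Z')\to K$ is injective, and its image
lies in the field $K_0$. Thus $Z'$ is integral, and so is $Z$, since it has
no associated points outside $Z'$. Moreover $k(Z)$, being the fraction field
of $\mc{O}(Z')$, equals $K_0$.

\emph{Step 3: clearing denominators.}
Choose sections $h_0,\dots,h_r$ spanning $\HB^0(X,\mc{H})$, with
$h_0|_Z\neq0$. By Step 2 we can write $(h_i/h_0)|_Z=u_i/w$ with
$u_0,\dots,u_r,w$ in a single $W_n$ and $w\neq0$. The rational homomorphism
$w/h_0$ from $\mc{H}|_Z$ to $\mc{N}_n$ sends $h_i$ to $u_i$. It is regular
everywhere, because the $h_i$ generate $\mc{H}$ and the $u_i$ are regular.
Let $t$ be the composite
\[
\mc{H}|_Y\longrightarrow\mc{H}|_Z\xrightarrow{\ w/h_0\ }\mc{N}_n
\longrightarrow\mc{L}_{j+n}|_Y.
\]
Then $t\neq0$, and $t(h_i|_Y)\in bA_n\subseteq A_{j+n}|_Y$ for all $i$.
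\end{proof}

\begin{corollary}
\label{cor-section}
For every nonzero coherent sheaf $\mc{F}$ on $X$ there is a nonzero
homomorphism $\mc{L}_m^{-1}\to\mc{F}$ for some $m\geq0$.
\end{corollary}

\begin{proof}
Choose a very ample $\mc{H}$ such that $\mc{F}\otimes\mc{H}$ has a nonzero
section. This section gives an inclusion $\mc{H}^{-1}|_Y\subseteq\mc{F}$ for
some nonempty closed subscheme $Y$. The map $t$ of
Proposition~\ref{prop-denom} is a nonzero section of
$(\mc{H}^{-1}\otimes\mc{L}_m)|_Y\subseteq\mc{F}\otimes\mc{L}_m$.
\end{proof}

\section{Noetherian subrings of twisted rings}
\label{sect3}

We now prove Theorem~\ref{thm-sub}. The induction will carry a left-handed
vanishing statement along with the right-handed one.

\begin{definition}
\label{def-V}
For $q\geq1$, condition $(V_q)$ says that for each coherent sheaf $\mc{F}$ on
$X$,
\[
\HB^q(\mc{F}\otimes\mc{L}_n)=0
\quad\text{and}\quad
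\HB^q(\mc{L}_n\otimes\mc{F}^{\sigma^n})=0
\qquad\text{for } n\gg0.
\]
\end{definition}

We record two operations which preserve both our hypotheses and $(V_q)$.

\emph{Restriction.} If $Y\subseteq X$ is a $\sigma$-invariant closed
subscheme, the image of $A$ in $B(Y,\mc{L}|_Y,\sigma|_Y)$ satisfies the
hypotheses of Theorem~\ref{thm-sub}. Condition $(V_q)$ passes from $X$ to
$Y$, since a coherent sheaf on $Y$ may be viewed as one on $X$.

\emph{Passing to the opposite ring.} The sheaves attached to the triple
$(X,\mc{L},\sigma^{-1})$ are $\mc{L}'_n=\mc{L}_n^{\sigma^{1-n}}$. For
$a\in B_n$ put $a'=a^{\sigma^{1-n}}$. If $a\in B_m$ and $b\in B_n$, then
$(ab)'=b'\otimes(a')^{\sigma^{-n}}$. So $a\mapsto a'$ identifies
$A^{\mathrm{op}}$ with a subalgebra of $B(X,\mc{L},\sigma^{-1})$, which again
satisfies the hypotheses of Theorem~\ref{thm-sub}. This operation exchanges
the two halves of $(V_q)$, because
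\[
\HB^q(\mc{F}\otimes\mc{L}'_n)\cong
\HB^q(\mc{L}_n\otimes\mc{F}^{\sigma^{n-1}}),\qquad
\HB^q(\mc{L}'_n\otimes\mc{F}^{\sigma^{-n}})\cong
\HB^q(\mc{F}^{\sigma^{-1}}\otimes\mc{L}_n).
\]

\begin{proposition}
\label{prop-bimod}
Let $q\geq0$ and assume $(V_{q+1})$. If $q>0$, then $\HB^q(\mc{L}_n)=0$ for
$n\gg0$. If $q=0$, then $A_n=B_n$ for $n\gg0$.
\end{proposition}

\begin{proof}
Put $E=\bigoplus_{n\geq0}\HB^q(\mc{L}_n)$. This is a graded $A$-bimodule
under the rules
\[
a\xi=a\otimes\xi^{\sigma^m},\qquad \xi a=\xi\otimes a^{\sigma^n}
\qquad(a\in A_m,\ \xi\in E_n).
\]
Let $M=E$ if $q>0$, and $M=E/A=B/A$ if $q=0$. We must show that $M_n=0$ for
$n\gg0$. By noetherian induction, we may assume that $X$ is nonempty and that
the proposition holds for every proper $\sigma$-invariant closed subscheme.
Define sheaves $\mc{K}_n$ by the exact sequences
\begin{equation}
\label{E-kernel}
0\to\mc{K}_n\to A_n\otimes_k\mc{O}_X\to\mc{L}_n\to0.
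\end{equation}

\emph{Step 1: there is $p\geq1$ such that $M_{n+1}=A_1M_n$ for all
$n\geq p$.}
Tensor the sequence for $\mc{K}_1$ with $\mc{L}_n^{\sigma}$ and take
cohomology. The cokernel of the multiplication map
$A_1\otimes E_n\to E_{n+1}$ embeds in
\[
\HB^{q+1}(\mc{K}_1\otimes\mc{L}_n^{\sigma})
=\HB^{q+1}\big((\mc{K}_1\otimes\mc{L}^{-1})\otimes\mc{L}_{n+1}\big).
\]
This is zero for $n\gg0$ by the first half of $(V_{q+1})$.

\emph{Step 2: $M_{\geq p}\,c=0$ for some nonzero homogeneous $c\in A$.}
By Serre's theorems there is a very ample $\mc{H}$ such that
$\mc{L}_p\otimes\mc{H}^{\sigma^p}$ and $\mc{K}_p\otimes\mc{H}^{\sigma^p}$
have no higher cohomology. Proposition~\ref{prop-denom} with $Y=X$ gives a
nonzero map $t:\mc{H}\to\mc{L}_m$ carrying $\HB^0(\mc{H})$ into $A_m$. Since
$\mc{H}$ is globally generated, we can choose $h\in\HB^0(\mc{H})$ with
$c=t(h)\neq0$. Right multiplication by $c$ on $E_p$ factors as
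\[
\HB^q(\mc{L}_p)\xrightarrow{\ 1\otimes h^{\sigma^p}\ }
\HB^q(\mc{L}_p\otimes\mc{H}^{\sigma^p})
\xrightarrow{\ 1\otimes t^{\sigma^p}\ }\HB^q(\mc{L}_{p+m}).
\]
If $q>0$, the middle group is zero. If $q=0$, then by \eqref{E-kernel} and
the choice of $\mc{H}$, the middle group is spanned by the sections
$a\otimes g^{\sigma^p}$ with $a\in A_p$ and $g\in\HB^0(\mc{H})$. The second
map sends such a section to $a\,t(g)\in A$. In both cases $M_pc=0$. By
Step 1, $M_{\geq p}\,c=AM_pc=0$.

\emph{Step 3: reduction to a smaller subscheme.}
Let $C=AcA$. Since $M_{\geq p}$ is a right submodule of $M$, we have
$M_{\geq p}\,C=0$. For $j\geq m$, the sections in $C_j$ generate a subsheaf
$\mc{I}_j\mc{L}_j\subseteq\mc{L}_j$, where $\mc{I}_j$ is a nonzero ideal
sheaf. The equation $C_{j+1}=C_jA_1+A_1C_j$ gives
$\mc{I}_{j+1}=\mc{I}_j+\mc{I}_j^{\sigma}$. Fix $j$ so large that this
ascending chain has stabilized, and put $\mc{I}=\mc{I}_j$. Then
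$\mc{I}^{\sigma}\subseteq\mc{I}$. The chain
$\mc{I}\subseteq\mc{I}^{\sigma^{-1}}\subseteq\mc{I}^{\sigma^{-2}}
\subseteq\cdots$ also stabilizes, so $\mc{I}^{\sigma}=\mc{I}$. Thus $\mc{I}$
defines a proper $\sigma$-invariant closed subscheme $Y$.

Let $\mc{G}$ be the kernel of the surjection
$C_j\otimes_k\mc{O}_X\to\mc{I}\mc{L}_j$. Pulling back by $\sigma^n$ and
tensoring with $\mc{L}_n$ gives an exact sequence
\[
0\to\mc{L}_n\otimes\mc{G}^{\sigma^n}\to\mc{L}_n\otimes_kC_j
\to\mc{I}\mc{L}_{n+j}\to0.
\]
By the second half of $(V_{q+1})$, the map
$E_n\otimes C_j\to\HB^q(\mc{I}\mc{L}_{n+j})$ is onto for $n\gg0$. Hence the
image of $\HB^q(\mc{I}\mc{L}_{n+j})$ in $E_{n+j}$ is $E_nC_j$, and its image
in $M_{n+j}$ is $M_nC_j=0$.

Now let $n\gg0$ and $\xi\in E_{n+j}$. By the induction hypothesis for $Y$, we
have $\xi|_Y=0$, after subtracting an element of $A_{n+j}$ from $\xi$ in the
case $q=0$. So $\xi$ comes from $\HB^q(\mc{I}\mc{L}_{n+j})$, and its class in
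$M$ is zero.
\end{proof}

\begin{lemma}
\label{lem-descend}
For $q\geq1$, condition $(V_{q+1})$ implies $(V_q)$.
\end{lemma}

\begin{proof}
Since we may pass to the opposite ring, it is enough to prove the first half
of $(V_q)$. Call a coherent sheaf $\mc{F}$ \emph{good} if
$\HB^q(\mc{F}\otimes\mc{L}_n)=0$ for $n\gg0$. An extension of good sheaves is
good. By $(V_{q+1})$, so is any coherent quotient of a good sheaf. Each
$\mc{L}_m^{-1}$ is good by Proposition~\ref{prop-bimod}, because
$\mc{L}_m^{-1}\otimes\mc{L}_n\cong\mc{L}_{n-m}^{\sigma^m}$ for $n\geq m$.

Given a coherent sheaf $\mc{F}$, let $\mc{F}'$ be a maximal good subsheaf. If
$\mc{F}'\neq\mc{F}$, then Corollary~\ref{cor-section} gives a nonzero map
$\mc{L}_m^{-1}\to\mc{F}/\mc{F}'$. Its image is good, so the preimage of that
image in $\mc{F}$ is a good subsheaf strictly containing $\mc{F}'$. This
contradiction shows that $\mc{F}$ is good.
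\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
Condition $(V_q)$ is automatic for $q>\dim X$, so by Lemma~\ref{lem-descend}
it holds for all $q\geq1$. In particular $\mc{L}$ is $\sigma$-ample.
Proposition~\ref{prop-bimod} with $q=0$ gives $A_n=B_n$ for $n\gg0$.
\end{proof}

\section{The canonical map $\varphi$}
\label{sect4}

In this section $k$ is algebraically closed and $A$ is as in
Theorem~\ref{thm-main}. We recall the construction of \cite[\S3]{ATV} and
\cite[\S4]{RZ}, and check that Theorem~\ref{thm-sub} applies to
$\varphi(A)$.

Put $V=A_1$ and write $A=T(V)/I$, where $T(V)$ is the tensor algebra. Let
$\mb{P}$ be the projective space of rank one quotients of $V$, so that
$V^{\otimes n}=\HB^0(\mb{P}^{\times n},\mc{O}(1,\dots,1))$. Let
$X_n\subseteq\mb{P}^{\times n}$ be the scheme of zeros of $I_n$. Since
$I_n\otimes V$ and $V\otimes I_n$ lie in $I_{n+1}$, there are morphisms
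$\alpha_n,\beta_n:X_{n+1}\to X_n$ which forget the last and the first
coordinate, respectively.

If $M$ is an $R$-point module, the surjection $M_i\otimes_kV\to M_{i+1}$
makes $M_i^{-1}\otimes_RM_{i+1}$ a rank one quotient of $R\otimes_kV$, that
is, a point $x_i\in\mb{P}(R)$. Conversely, a sequence $(x_0,x_1,\dots)$ in
$\mb{P}(R)$ defines an $R$-point module over $T(V)$ with
$M_n=\bigotimes_{i<n}x_i^*\mc{O}(1)$. This module is killed by $I$ exactly
when $(x_0,\dots,x_{n-1})\in X_n(R)$ for all $n$. So the functor of point
modules is the inverse limit of the $X_n$ along the maps $\alpha_n$ (compare
\cite[Proposition 3.9]{ATV}). As in \cite{RZ}, the existence of the point
scheme is taken from the following result.

\begin{theorem}\cite[Corollary E4.5]{AZ}
\label{thm-AZ}
If $A$ is a strongly noetherian connected graded algebra generated in degree
$1$, then $\alpha_n$ is an isomorphism for $n\gg0$.
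\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) Replacing $A$ by $A^{\mathrm{op}}$ reverses the order of the coordinates
on each $X_n$, and so exchanges $\alpha_n$ and $\beta_n$ (compare
\cite[Proposition 10.2]{KRS}). Applying Theorem~\ref{thm-AZ} to both rings,
we find $e\geq1$ such that $\alpha_n$ and $\beta_n$ are isomorphisms for all
$n\geq e$. Hence the point scheme $X=\varprojlim X_n$ projects isomorphically
onto $X_n$ for $n\geq e$. The shift
\[
\sigma(x_0,x_1,x_2,\dots)=(x_1,x_2,\dots)
\]
corresponds to $\beta_e\alpha_e^{-1}$ on $X_e$, so it is an automorphism of
$X$.

Let $\pi:X\to\mb{P}$ be the coordinate $x_0$, and put
$\mc{L}=\pi^*\mc{O}(1)$. The linear map $\pi^*:V\to\HB^0(\mc{L})$ extends to
an algebra homomorphism $T(V)\to B(X,\mc{L},\sigma)$. The coordinate $x_i$ is
$\pi\sigma^i$, so in degree $n$ this homomorphism is the pullback of sections
of $\mc{O}(1,\dots,1)$ along $X\to X_n\subseteq\mb{P}^{\times n}$. It
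therefore kills $I$, and induces $\varphi:A\to B(X,\mc{L},\sigma)$. No
choices enter the definitions of $X$, $\sigma$, $\mc{L}$ and $\varphi$, so
they are canonical.

By the description of point modules above, the universal point module on $X$
is $\bigoplus_{n\geq0}\mc{L}_n$, where a homogeneous $a\in A$ acts on
$\mc{L}_n$ by tensoring with $\varphi(a)^{\sigma^n}$. Every $R$-point module
is a pullback of this one, so it is annihilated by $\ker\varphi$. Conversely,
suppose that $a$ annihilates all $R$-point modules. Restricting the universal
module to an affine open set $U\subseteq X$ gives
$\varphi(a)|_U=1\cdot a=0$. Thus $\varphi(a)=0$.

(2) The algebra $\varphi(A)$ is left and right noetherian and generated in
degree $1$, and $\varphi(A_1)=\pi^*V$ generates $\mc{L}$. The sections in
$\varphi(A_e)$ define the composite of
$X\cong X_e\subseteq\mb{P}^{\times e}$ with the Segre embedding, so they
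embed $X$. Now apply Theorem~\ref{thm-sub} to $\varphi(A)$.
\end{proof}

\begin{remark}
\label{rem-scope}
The strong noetherian property was needed only for Theorem~\ref{thm-AZ}. The
proof works equally well for any left and right noetherian connected graded
algebra generated in degree $1$ for which $\alpha_n$ and $\beta_n$ are
eventually isomorphisms. In \cite[Theorem 4.4]{RZ} the same conclusions are
reached with subexponential growth in place of the noetherian condition. We
do not reprove that variant, nor the results on growth in \cite{RZ}, since
Theorem~\ref{thm-main} no longer depends on them.
\end{remark}

\end{document}
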